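\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Vol}{{\rm Vol}}

\title{Manifolds of positive Ricci curvature with finite Urysohn $2$-width and volume growth of arbitrarily high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integers $k$ for which finite Urysohn $k$-width restricts the volume growth of complete manifolds of nonnegative Ricci curvature. Finite $1$-width forces linear growth, whereas in every dimension $n\ge 52$ finite $2$-width is compatible with growth of order $n-28$.
\end{abstract}

\section{Introduction}

The dimension of a complete Riemannian manifold $M$ at large scales can be measured by the growth of the volume of balls, or by its Urysohn widths (see Gromov \cite{Gr}). Here, $M$ has {\it finite $k$-width} if there is a continuous map from $M$ to a $k$-dimensional simplicial complex whose fibers have uniformly bounded diameters. Our aim is to decide for which $k$ this property restricts the volume growth when the Ricci curvature is nonnegative.

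For closed manifolds of nonnegative {\it sectional} curvature, Perelman \cite{Pe} proved that the volume is comparable to the product of the widths. For nonnegative {\it Ricci} curvature, X.~Zhu \cite{Zhu} recently showed that finite $k$-width is equivalent to uniform volume growth of order at most $k$, provided that the manifold is volume noncollapsed. Without this assumption, he constructed, for $k\ge 10$ and $n\ge k+2$, $n$-manifolds with finite $k$-width and growth of order larger than $k$. This leaves the range $2\le k\le 9$, and also the question whether the order of growth is at least bounded by {\it some} function of $k$.

The following theorem answers both questions.

\begin{thm}
For every $n\ge 52$ there exists a complete noncompact $n$-dimensional Riemannian manifold $M$ with ${\rm Ric}>0$ which has finite $2$-width and satisfies
\begin{align*}
 \Vol\, B(p,R)\ge c\,R^{\,n-28}\qquad \mbox{for all}~~R\ge 1,
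\end{align*}
for some $p\in M$ and $c>0$.
\end{thm}

Finite $2$-width implies finite $k$-width for all $k\ge 2$. The number $2$ cannot be lowered, as the next elementary proposition shows; we claim no novelty for it.

\begin{prop}
Let $M$ be a complete connected Riemannian manifold with ${\rm Ric}\ge 0$ and finite $1$-width. Then $\Vol\, B(p,R)=O(R)$ as $R\to\infty$.
\end{prop}

Thus the borderline lies between $k=1$ and $k=2$.

To prove Theorem 1.1, we divide a positively curved $\R^{n-2}$ into cells of unit size and remove a thin neighborhood of the whole skeleton of codimension three. What remains projects to the dual $2$-skeleton. The manifold $M$ is a family of small $2$-spheres over this remainder, closing up along its boundary. The spheres must be smaller than the holes, so the point is to keep the holes large. At distance $r$ from the origin their size will be comparable to $r^{-2}$, {\it with an exponent independent of $n$}.

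Removing balls from a base and closing up a sphere fiber along their boundaries goes back to Sha and Yang \cite{SY}. Zhou \cite{Zho}, following Hupp, Naber and Wang \cite{HNW}, used it to produce Ricci limit spaces with a dense set of holes. Our model neck follows their scheme of first creating a cone and then resolving it. Necks in codimension at least three are familiar from positive scalar curvature \cite{GL,ScY}; see \cite{RT} for surgery and weighted Ricci curvature. Fibers shrinking at infinity over a positively curved base appear in Nabonnand \cite{Na}.

\section{Construction of a model neck and a base space}

In this section we prepare the neck which will be transplanted along the cells, and the space in which this takes place.

We set $m=n-2\ge 50$. The letters $c,C$ denote positive constants which may depend on $m$ and on earlier choices, but never on the point or the cell considered. For a metric $g$ and a positive function $w$ on an $m$-manifold, put
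\begin{align*}
 \cR(g,w)={\rm Ric}_g-2\,\frac{\nabla^2w}{w}.
\end{align*}
This tensor is unchanged when $g$ or $w$ is multiplied by a constant. The Ricci tensor of $g+\delta^2w^2g_{S^2}$ equals $\cR(g,w)$ on horizontal vectors and has no mixed part. On vertical vectors it has the eigenvalue
\begin{align}\label{vert}
 \frac{1}{\delta^2w^2}-\frac{|dw|^2}{w^2}-\frac{\Delta w}{w}.
\end{align}
For a positive function $u$ and a constant $0<\alpha\le m^{-2}$, we write
\begin{align*}
 (g,w)^u=\bigl(u^{2\alpha}g,\;u^{-(m-2)\alpha/2}\,w\bigr).
\end{align*}

\begin{lem}\label{conf}
With norms and Laplacian taken with respect to $g$,
\begin{align*}
 \cR\bigl((g,w)^u\bigr)\ge \cR(g,w)+\alpha\Bigl(-\frac{\Delta u}{u}+\frac12|d\log u|^2-(2m+2)|d\log u|\,|d\log w|\Bigr)g .
\end{align*}
\end{lem}
\begin{proof}
Let $\phi=\alpha\log u$ and $W=\log w$, and let $\odot$ denote the symmetrized product. In the formulas for a conformal change the Hessians of $\phi$ cancel, and
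\begin{align*}
 \cR\bigl((g,w)^u\bigr)=\cR(g,w)-\bigl(\Delta\phi+2\langle d\phi,dW\rangle\bigr)g+2m\,d\phi\odot dW-\frac{m(m-2)}{2}\,d\phi^2 .
\end{align*}
Now use $-\Delta\phi=\alpha(-\Delta u/u+|d\log u|^2)$ and $m(m-2)\alpha\le 1$.
\end{proof}

The model neck is given by the following proposition.

\begin{prop}\label{model}
Let $0\le i\le m-3$, $\nu=m-i-1$ and $\alpha=m^{-2}$. There are smooth functions $F,H,V$ of $s\in\R$ and a constant $s_1>0$ such that the pair
\begin{align}\label{neck}
 \bigl(ds^2+e^{2F}g_{S^\nu}+e^{2H}g_{\R^i},\;e^V\bigr)
\end{align}
has the following properties:
\begin{enumerate}
\item[(i)] $F$ and $H$ are even, and $t:=e^{F-H}$ satisfies $t'>0$ for $s>0$;
\item[(ii)] $\cR>0$ for $s\ge 0$;
\item[(iii)] for $|s|\ge s_1$, the pair is $(dt^2+t^2g_{S^\nu}+g_{\R^i},\,1)^u$ with $u=1+t^{-1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
With $\Sigma=\nu F'+iH'+2V'$, the eigenvalues of $\cR$ for a pair (\ref{neck}) are
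\begin{align*}
 \cR_1&=-\nu(F''+F'^2)-i(H''+H'^2)-2(V''+V'^2),\\
 \cR_2&=(\nu-1)e^{-2F}-F''-F'\Sigma,\qquad \cR_3=-H''-H'\Sigma,
\end{align*}
where $\cR_3$ is omitted if $i=0$.

We begin with the pair in (iii) on all of $t>0$, parametrized by $s=\int_0^tu^\alpha$. Since $\nu\ge2$, we have $-\Delta u=\frac{2\nu-3}{4}t^{-5/2}\ge\frac14t^{-5/2}$. Hence $\cR>0$ by Lemma \ref{conf}. On $0<s\le1$, the variable $s$ is comparable to $tu^\alpha=e^F$, and we obtain
\begin{align}\label{scale}
 \cR_j\ge \frac{c}{s^2},\quad F'>0,\quad H'\le-\frac cs,\quad s|G'|+s^2|G''|\le C~~(G=F,H,V).
\end{align}

Next, take a smooth nondecreasing function $\lambda$ which equals $\log s$ near $0$ and vanishes for $s\ge1$, and replace $F$ by $F+\gamma\lambda$. The term $(\nu-1)e^{-2F}$ does not decrease, and all other terms change by $O(\gamma s^{-2})$. Thus (\ref{scale}) persists for a small $\gamma>0$, and now $e^F\le Cs^{1+\gamma}$ for $s\le1$.

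Finally, fix $A_0$ with $2A_0-s(\nu F'+iH')\ge1$ on $(0,1]$. For a large constant $A$, choose $\sigma_0\in(\frac12,1)$ and a smooth nondecreasing function $\chi_0$ on $[\sigma_0,\infty)$ such that $\chi_0(\sigma_0)=0$, $\chi_0=1$ on $[1,\infty)$, and $\chi_0'\ge A$ wherever $\chi_0\le1-1/A$. For small $s_0$, put $\chi(s)=\chi_0(s/s_0)$ and replace
\begin{align*}
 (F',H',V')\quad\mbox{by}\quad\bigl(\chi F',\;\chi H',\;V'+(1-\chi)A_0/s\bigr),
\end{align*}
leaving $F,H,V$ unchanged for $s\ge s_0$. By (\ref{scale}), on $[\sigma_0s_0,s_0]$ the new $\cR_1$ and $\cR_3$ are at least
\begin{align*}
 s^{-2}\bigl(c+c\,s\chi'-C(1-\chi)\bigr),
\end{align*}
with $c,C$ independent of $A$ and $s_0$. We fix $A$ so large that this is positive. The new $\cR_2$ is at least $cs_0^{-2-2\gamma}-C(A)s_0^{-2}$ there, which is positive for small $s_0$.

Translate $s$ so that the left endpoint $\sigma_0s_0$ becomes $0$. Then $F'(0)=H'(0)=0$ and $F''(0)>0>H''(0)$. By a $C^1$-small change near $0$, which preserves $\cR>0$ and $F'>0>H'$ for $s>0$, we make $F'$ and $H'$ linear near $0$. Now extend $F,H$ evenly, and extend $V$ smoothly so that $V(-s)=V(s)$ for large $s$.
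\end{proof}

We turn to the base space. Let
\begin{align*}
 b=\frac{22}{m-1},\qquad f(r)=\int_0^r(1+x^2)^{-b/2}dx,\qquad g_0=dr^2+f(r)^2g_{S^{m-1}},
\end{align*}
and let $d_0$ be the distance of $(\R^m,g_0)$. This manifold has bounded geometry. Since $(rf')'\ge(1-b)f'$, we have $rf'\ge(1-b)f$, and hence
\begin{align*}
 -\frac{f''}{f}\ge\frac{b(1-b)}{1+r^2},\qquad 
 1-f'^2=\int_0^r\Bigl(-\frac{f''}{f}\Bigr)(f^2)'\ge\frac{b(1-b)}{1+r^2}\,f^2 .
\end{align*}
So all sectional curvatures are at least $b(1-b)/(1+r^2)$. Put
\begin{align*}
 \ell=\frac{\ell_0}{1+r^2},
\end{align*}
where $\ell_0\in(0,\frac1{10})$ is a small constant fixed below. Then $\nabla^2\ell/\ell\le6g_0/(1+r^2)$. Since $(m-1)b(1-b)\ge22\cdot\frac{27}{49}>12$, we get
\begin{align}\label{base}
 \cR(g_0,\ell)\ge c\,\ell\,g_0,\qquad |d\log\ell|^2\le C\ell .
\end{align}

Identify $S^{m-1}$ with the boundary of $[-1,1]^m$ by central projection. For each integer $l\ge1$, let $\Lambda_l$ be the least of the numbers $1,2,4,\dots$ with $\Lambda_l\ge f(l)$; then $\Lambda_{l+1}/\Lambda_l\in\{1,2\}$. We divide $\R^m$ into the ball $\{r<1\}$ and the cells
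\begin{align*}
 \{l\}\times Q,\qquad (l,l+1)\times Q\qquad(l\ge1),
\end{align*}
where $Q$ runs over the open cells, of all dimensions, of the cubical grid of mesh $1/\Lambda_l$ on $\partial[-1,1]^m$. This is a regular cell decomposition whose cells have uniformly bounded diameters. Denote its $e$-skeleton by $K^e$, with $K^{-1}=\emptyset$, and set
\begin{align*}
 K=K^{m-3},\qquad U_\lambda=\{x\mid d_0(x,K)<\lambda\,\ell(x)\}.
\end{align*}

\begin{lem}\label{sep}
If $x$ lies in an open $d$-cell $\sigma\subset K$ and a closed cell $\tau\subset K$ does not contain $x$, then $d_0(x,\tau)\ge c\min\{1,d_0(x,K^{d-1})\}$.
\end{lem}
\begin{proof}
Let $l$ be the integer part of $r(x)$. On $\{r\ge1,\ |r-l|\le2\}$, use the coordinates $(r,\Lambda_l\xi)\in\R^{m+1}$, where $\xi\in\partial[-1,1]^m$. Distances up to $1$ are distorted by a bounded factor, and the cells become boxes with vertices in $\frac14{\bf Z}^{m+1}$. If a coordinate which is constant on $\sigma$ is outside its range on $\tau$, the Euclidean distance from $x$ to $\tau$ is at least $\frac14$. Otherwise the point of $\tau$ nearest to $x$ lies in the affine span of $\sigma$. It is not in $\sigma$, because $\tau$ is a union of open cells. So it is at least as far from $x$ as $\partial\sigma$ is.
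\end{proof}

The positivity in (\ref{base}) is only of order $\ell$. The next proposition concentrates it near $K$, where it becomes of order $\ell^{-2}$. This is done for all cells at once, and it is the reason why the later steps lose only constant factors.

\begin{prop}\label{boost}
There are $\alpha\in(0,m^{-2}]$ and a smooth function $u$ with $1\le u\le C$ and $|\nabla^ju|\le C_j\ell^{-j}$ for all $j$, such that $(g_1,w_1):=(g_0,\ell)^u$ satisfies
\begin{align*}
 \cR(g_1,w_1)>0~~\mbox{on}~\R^m,\qquad \cR(g_1,w_1)\ge c\,\ell^{-2}g_1~~\mbox{on}~U_1 .
\end{align*}
\end{prop}
\begin{proof}
Each $(m-3)$-cell $\sigma$ lies in a submanifold of the form $\{l\}\times S^{m-3}$ or $(0,\infty)\times S^{m-4}$, where the spheres are great spheres. Let $D$ be the distance to this submanifold. We fix $\ell_0$ so small that, for every $\sigma$, the function $D^2$ is smooth with uniformly bounded derivatives on the $2\ell_0$-neighborhood of $\sigma$. There $\Delta D^2=6+O(D)$. Take a cut-off function $0\le\chi\le1$ with uniformly bounded derivatives, supported in this neighborhood and equal to $1$ on the $\ell_0$-neighborhood of $\sigma$. With $\ell_\sigma=\sup_\sigma\ell$, put
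\begin{align*}
 \theta=(\ell_\sigma^2+D^2)^{1/2},\qquad \psi_\sigma=\ell_\sigma\,\chi^5\bigl(\theta^{-1}+\theta^{-1/2}\bigr).
\end{align*}
For $\beta=1$ and $\beta=\frac12$ we have
\begin{align*}
 -\Delta\theta^{-\beta}=\beta\,\theta^{-\beta-4}\bigl(3\ell_\sigma^2+(1-\beta)D^2\bigr)+O(\theta^{-\beta-1}).
\end{align*}
Writing $T=\chi^5\theta^{-5/2}$, we have $\chi^4\theta^{-2}=T^{4/5}$ and $\chi^3\theta^{-1}\le T^{2/5}$. Therefore
\begin{align*}
 -\Delta\psi_\sigma\ge3\chi^5\ell_\sigma^3\theta^{-5}+\ell_\sigma\Bigl(\frac T4-CT^{4/5}-CT^{2/5}\Bigr)\ge3\chi^5\ell_\sigma^3\theta^{-5}-C\ell_\sigma .
\end{align*}
The supports of the $\psi_\sigma$ have bounded overlap, and $\ell$ is comparable to $\ell_\sigma$ on the support of $\psi_\sigma$. Hence $u=1+\sum_\sigma\psi_\sigma$ satisfies the asserted bounds. Since $K$ is the union of the closed $(m-3)$-cells, we also get $-\Delta u/u\ge c\ell^{-2}{\bf 1}_{U_1}-C\ell$. Lemma \ref{conf} and (\ref{base}) now give
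\begin{align*}
 \cR(g_1,w_1)\ge\bigl(c\ell-C\alpha\ell+c\alpha\ell^{-2}{\bf 1}_{U_1}\bigr)g_0,
\end{align*}
with $c,C$ independent of $\alpha$. It remains to take $\alpha$ small.
\end{proof}

\section{Proof of Theorem $1.1$}

We remove neighborhoods of $K^0,K^1,\dots,K^{m-3}$ in this order. After each removal we pass to the double, so that we always work on a manifold without boundary, and the boundaries of the holes are fixed sets of reflections.

A {\it configuration of level $i$}, where $0\le i\le m-2$, consists of an $m$-manifold $N$ without boundary, a pair $(g,w)$ on $N$, a smooth proper Lipschitz map $\pi:(N,g)\to(\R^m,g_0)$ whose image misses $K^{i-1}$, commuting isometric involutions $\tau_a$ and smooth functions $y_a:N\to[-1,1]$ for $0\le a<i$, subject to conditions (a)--(d) below. We regard $\ell$ as a function on $N$ by means of $\pi$, and set
\begin{align*}
 h=\ell^{-2}g,\qquad X=\{y_a\ge0~\mbox{for all}~a\},\qquad K_N^e=\pi^{-1}(K^e).
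\end{align*}
\begin{enumerate}
\item[(a)] $\pi\circ\tau_a=\pi$, $y_a\circ\tau_a=-y_a$, $y_a\circ\tau_{a'}=y_a$ for $a'\ne a$, and $\{y_a=0\}$ is the fixed set of $\tau_a$.
\item[(b)] $\cR(g,w)\ge ch$ on $X\cap\pi^{-1}(U_1)$. Over the complement of $U_{1/2}$, the map $\pi|_X$ identifies $(X,g,w)$ with $(\R^m,g_1,w_1)$, and all $y_a$ equal $1$ on this part of $X$.
\item[(c)] Any $x,x'\in X$ are joined in $X$ by a curve of $g$-length at most $C(d_0(\pi x,\pi x')+1)$.
\item[(d)] Every sequence in $N$ has a subsequence $x_j$ for which there are a ball $B\subset\R^m$ centered at $0$, an integer $d$, and charts $\phi_j:B\to N$ with $\phi_j^{-1}(x_j)\to0$, having two properties.

First, the pull-backs of $h$, $\ell/\ell(x_j)$, $w/\ell$ and $y_a$ converge in $C^\infty$. The limits are, respectively, a Riemannian metric, two positive functions, and functions having $0$ as a regular value.

Secondly, either $d=m$ and $\phi_j(B)$ misses $K_N^{m-3}$, or $d\le m-3$ and
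\begin{align*}
 \phi_j^{-1}(K_N^e)=B\cap(\R^d\times\Gamma_j^e)\qquad(e\le m-3)
\end{align*}
for some cones $\Gamma_j^e\subset\R^{m-d}$, with $\Gamma_j^e=\emptyset$ for $e<d$ and $\Gamma_j^d=\{0\}$.
\end{enumerate}

Condition (d) expresses uniformity at the scale $\ell$. Arguing by contradiction, it implies that $h$ has bounded geometry, and that $\log(w/\ell)$, $d\log\ell$ and $y_a$ are bounded with all their derivatives with respect to $h$. It also implies $|dy_a|_h\ge c$ wherever $|y_a|\le c$. By (a), the hypersurface $\{y_a=0\}$ is totally geodesic, and along it $dy_a$ is orthogonal to the differential of every $\tau_a$-invariant function. Moreover, each orbit of the group generated by the $\tau_a$ meets $X$ exactly once, so a curve in $N$ can be folded into $X$ without increasing its length.

\begin{lem}\label{start}
$(\R^m,g_1,w_1)$, with $\pi$ the identity, is a configuration of level $0$.
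\end{lem}
\begin{proof}
By Proposition \ref{boost}, only (d) needs an argument. Given $x_j$, let $d\le m-3$ be the least integer with $\liminf d_0(x_j,K^d)/\ell(x_j)=0$. If there is none, take $d=m$ and normal coordinates divided by $\ell(x_j)$. Otherwise, along a subsequence there are $x_j'\in K^d$ with $d_0(x_j,x_j')=o(\ell(x_j))$ and $d_0(x_j',K^{d-1})\ge c\ell(x_j)$. By Lemma \ref{sep}, a ball of radius $c\ell(x_j)$ about $x_j'$ meets only those closed cells of $K$ which contain $x_j'$.

As coordinates take $r-r(x_j')$ and $f(r(x_j'))$ times the central projection of $S^{m-1}$ to its tangent plane in the direction of $x_j'$, all divided by $\ell(x_j)$. In these coordinates the cells are defined by linear equations and inequalities. So, in our ball, each closed cell is a convex cone containing the linear span of the $d$-cell through $x_j'$. A rotation moves this span to $\R^d\times\{0\}$. The required convergence holds along a subsequence by the derivative bounds for $u$.
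\end{proof}

\begin{lem}\label{step}
If there is a configuration of level $i\le m-3$, there is one of level $i+1$.
\end{lem}
\begin{proof}
Let $Z=K_N^i$ and $\rho={\rm dist}_h(\cdot,Z)$. Both are invariant under the $\tau_a$. Since $K_N^{i-1}=\emptyset$, we have $d=i$ in (d) for every sequence in $Z$. Hence $Z$ is a closed submanifold of dimension $i$, its normal injectivity radius for $h$ is at least some $2\rho_0>0$, and all the data have uniformly bounded derivatives in Fermi coordinates. We take $\rho_0$ so small that $\pi(\{\rho\le\rho_0\})\subset U_{1/2}$.

In a chart $(z,\xi)\in\R^i\times\R^{m-i}$ given by (d), the dilations of $\xi$ preserve every $K_N^e$, and $\xi\cdot\partial_\xi(\rho^2)=2\rho^2+O(\rho^3)$. Hence, decreasing $\rho_0$, we have
\begin{align}\label{trans}
 \bigl|\,d\rho|_{T_xK_N^e}\bigr|_h\ge c\qquad\mbox{if}~~i<e\le m-3,~~x\in K_N^e\setminus K_N^{e-1},~~\rho(x)\le\rho_0 .
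\end{align}

Take $F,H,V,t,s_1$ and $\alpha$ from Proposition \ref{model}, and let $\varepsilon>0$ be small. Let $N'$ be the double of $\{\rho\ge\varepsilon t(0)\}$, and $p:N'\to N$ the natural map. Define $s$ on $N'$ by $\rho=\varepsilon t(s)$, with $s\ge0$ on the first copy and $s\le0$ on the second. Near the seam, the smooth structure is that of the product of the unit normal bundle of $Z$ with an $s$-interval. Then $p$ is smooth. Omitting $p^*$ from the notation, we define
\begin{align*}
 g'=\ell^2\bigl(\varepsilon^2ds^2+e^{2H(s)}(h-d\rho^2)\bigr),\quad w'=e^{V(s)}w\qquad&\mbox{for}~|s|\le s_1,\\
 (g',w')=(g,w)^u,\quad u=1+\chi(\rho)(\varepsilon/\rho)^{1/2}\qquad&\mbox{for}~|s|\ge s_1 .
\end{align*}
Here $\chi$ is a cut-off function equal to $1$ on $[0,\rho_0/2]$ and supported in $[0,\rho_0)$. By Proposition \ref{model}(iii), the two formulas agree wherever $|s|\ge s_1$ and $\rho\le\rho_0/2$.

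Put $\pi'=\pi\circ p$ and $h'=\ell^{-2}g'$, and lift the old $\tau_a,y_a$ to $N'$. Let $\tau_i$ exchange the two copies. Let $y_i$ be an odd nondecreasing function of $s$ with positive derivative at $0$, equal to $1$ for $s\ge s_1$. Then $\pi'$ is proper and Lipschitz, its image misses $K^i$, and (a) holds. The new region $X'$ is $X\cap\{\rho\ge\varepsilon t(0)\}$ in the first copy. We verify the other conditions.

{\it Condition} (b). Take Fermi coordinates at any $z\in Z$, and divide the coordinates along $Z$ by $\varepsilon$. As $\varepsilon\to0$,
\begin{align}\label{blow}
 \bigl((\varepsilon\ell(z))^{-2}g',\;w'/w(z)\bigr)~~\mbox{converges to the model (\ref{neck})}
\end{align}
in $C^\infty$ on compact sets, uniformly in $z$. Hence $\cR(g',w')\ge c\varepsilon^{-2}h'$ for $0\le s\le s_1$, if $\varepsilon$ is small. For $s\ge s_1$, Lemma \ref{conf} and the bounds on $d\log\ell$ and $d\log w$ give
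\begin{align*}
 \cR(g',w')\ge\cR(g,w)+\frac\alpha u\bigl(-\Delta_hu-C|du|_h\bigr)h .
\end{align*}
We have $\Delta_h\rho=\nu/\rho+O(1)$ with $\nu\ge2$. So for $\rho\le\rho_0/2$ the bracket is at least $\varepsilon^{1/2}(\frac14\rho^{-5/2}-C\rho^{-3/2})$. It is therefore at least $-C\varepsilon^{1/2}$ everywhere, and it vanishes for $\rho\ge\rho_0$. Since $\cR(g,w)\ge ch$ on $X\cap\{\rho\le\rho_0\}$, (b) follows for small $\varepsilon$.

{\it Condition} (c). Let two points of $X'$ be joined in $X$ by a curve of $g$-length $L$. Divide it by points $x_j$ into arcs of $h$-length $\varepsilon$, the last one possibly shorter. Then $\sum_j\varepsilon\ell(x_j)\le C(L+1)$. Move each $x_j$ with $\rho<\varepsilon t(0)$ radially to $\{\rho=\varepsilon t(0)\}$. Consecutive points now lie in the first copy, and have $h$-distance at most $(1+2t(0))\varepsilon$ in $N$. If one of them has $\rho\ge(1+2t(0)+t(s_1))\varepsilon$, a shortest geodesic between them stays in the region where $h'=u^{2\alpha}h$. Otherwise both lie in a bounded connected piece of the model, and (\ref{blow}) applies. In either case they are joined in $N'$ by a curve of $g'$-length at most $C\varepsilon\ell(x_j)$. Concatenating these curves and folding the result into $X'$ proves (c).

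{\it Condition} (d). Now $\varepsilon$ is fixed. Given a sequence $x_j'\in N'$, take charts $\phi_j$ for $p(x_j')$. If $s(x_j')$ stays away from $0$ along a subsequence, then $p$ is invertible over a smaller ball. The new data are given there by fixed smooth expressions in the old data and $\rho$, so the lifted charts work along a further subsequence.

Suppose that $s(x_j')\to0$. We may assume that $\rho\circ\phi_j$ converges smoothly near $0$, and we have $d>i$. By (\ref{trans}), or by $|d\rho|_h=1$ if $d=m$, the limit has nonzero derivative at $0$ with respect to one of the first $d$ coordinates. Replace this coordinate by $\rho$, and then by $s$. This gives charts for $N'$ on a smaller ball, in which the new data converge. The last $m-d$ coordinates are untouched, so the skeleta keep the form $\R^d\times\Gamma_j^e$. Finally, for $a<i$, $dy_a$ is orthogonal to $d\rho$ along $\{y_a=0\}$, so $0$ remains a regular value of the limit of $y_a$. For $y_i$ this holds by definition.
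\end{proof}

By these lemmas there is a configuration of level $m-2$. In it, $\pi(N)$ misses $K$. Our next task is to close up the spheres over $X$, which is a manifold with corners.

\begin{lem}\label{close}
There are a complete connected $(m+2)$-manifold $M$ with ${\rm Ric}>0$ and a Lipschitz map $\Pi:M\to\R^m\setminus K$ such that
\begin{align}\label{qi}
 {\rm dist}_M(x,x')\le C\bigl(d_0(\Pi x,\Pi x')+1\bigr).
\end{align}
Over the complement of $U_{1/2}$, $M$ is the warped product $g_1+c\,w_1^2g_{S^2}$ and $\Pi$ is its projection.
\end{lem}
\begin{proof}
{\it Step 1: convexity at the boundary.} Put $\zeta=\prod_ay_a$, and let $Y$ be the $h$-gradient of $\sum_ay_a$. On $\{y_a=0\}$ we have $Yy_a=|dy_a|_h^2\ge c$. Hence $Yy_a\ge c$ wherever $y_a$ is small. So there is $\zeta_0>0$ such that $Y\zeta>0$ on $X\cap\{0<\zeta\le\zeta_0\}$, and the time-one map $\Phi$ of $Y$ sends $X$ into $X\cap\{\zeta\ge\zeta_0\}$. The map $\Phi$ is Lipschitz for $h$ and moves points a bounded $h$-distance, so it is also Lipschitz for $g$.

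Replace $g$ by $\exp\bigl(2\varepsilon_1\sum_a(1-y_a)\bigr)g$, keeping $h$ as a reference metric. For a small fixed $\varepsilon_1>0$, conditions (b) and (c) remain true. Before this change, $\nabla^2y_a$ vanished on vectors tangent to $\{y_a=0\}$. Now it equals $-\varepsilon_1|dy_a|_h^2\,h$ on them. Thus $-\nabla^2y_a\ge ch-C\,dy_a^2$ where $y_a$ is small, and in the whole interior of $X$
\begin{align*}
 \nabla^2(-\log y_a)\ge\frac{dy_a^2}{2y_a^2}+\Bigl(\frac c{y_a}-C\Bigr)h .
\end{align*}
Put $E=-\log\zeta$ and $W=\log w$. Summing over $a$, we get $\nabla^2E\ge\frac1{2m}dE^2+(c\zeta^{-1/m}-C)h$. Since $|dW|_h$ is bounded, there are constants $c_*,C_*>0$ such that
\begin{align}\label{convex}
 \nabla^2E-\frac1{4m}dE^2+\lambda\,dW\odot dE\ge(c_*\zeta^{-1/m}-C_*)h\qquad(|\lambda|\le4).
\end{align}

{\it Step 2: the radius of the spheres.} For $0<\beta\le\frac1{8m}$ and $0<\eta<\frac12$, set
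\begin{align*}
 q=\zeta^{2\beta}-\eta,\qquad\Omega=\{x\in X\mid q>0\},\qquad P=w^2q,\qquad\omega=\sqrt P,\qquad\mu=\zeta^{2\beta}/q .
\end{align*}
On $\Omega$ we have $\mu\ge1$ and
\begin{align*}
 \frac{\nabla^2\omega}\omega=\frac{\nabla^2w}w-\beta\mu\bigl(\nabla^2E-\beta(2-\mu)dE^2+2\,dW\odot dE\bigr).
\end{align*}
Hence, by (\ref{convex}), $\cR(g,\omega)\ge\cR(g,w)+2\beta\mu(c_*\zeta^{-1/m}-C_*)h$. Fix $\beta$ so that $8\beta C_*$ is less than the constant in (b). Then fix $\eta$ so small that $\zeta^{2\beta}\le2\eta$ implies both $\zeta<\zeta_0$ and $c_*\zeta^{-1/m}-C_*\ge1$. At all other points $\mu\le2$. Also, $\omega/w$ is constant outside $\pi^{-1}(U_{1/2})$. Consequently,
\begin{align}\label{pos}
 \cR(g,\omega)>0~~\mbox{on}~\Omega,\qquad\cR(g,\omega)\ge ch~~\mbox{on}~\Omega\cap\pi^{-1}(U_1).
\end{align}
On $\overline\Omega$, the function $q$ has bounded derivatives with respect to $h$, and
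\begin{align*}
 \nabla^2P=q\,\nabla^2(w^2)-2\beta w^2\zeta^{2\beta}\bigl(\nabla^2E-2\beta\,dE^2+4\,dW\odot dE\bigr).
\end{align*}
As $w$ is comparable to $\ell$, (\ref{convex}) yields $c_1>0$ such that, for all small $\varepsilon_2>0$,
\begin{align}\label{conc}
 \nabla^2P\le-2c_1g\qquad\mbox{on}~\{0\le q\le\varepsilon_2\}.
\end{align}

{\it Step 3: the manifold.} For small $\delta>0$, let
\begin{align*}
 M=\{(x,z)\in\overline\Omega\times\R^3\mid|z|^2=\delta^2P(x)\},\qquad\Pi(x,z)=\pi(x).
\end{align*}
Since $Yq>0$ on $\{q=0\}$, $M$ is a smooth hypersurface without boundary in $N\times\R^3$. On its dense open subset $\Omega\times S^2$, define
\begin{align*}
 g_M=g+\delta^2\chi(q)\,d\omega^2+\delta^2\omega^2g_{S^2},
\end{align*}
where $0\le\chi\le1$, $\chi=1$ on $[0,\frac14]$, and $\chi=0$ on $[\frac12,\infty)$. For $q<\frac14$ this is the induced metric, so $g_M$ is smooth on $M$. It is complete, because $\Pi:M\to\R^m$ is proper and Lipschitz.

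First consider $0<q\le\varepsilon_2<\frac14$, and put $J=(1+\delta^2|d\omega|^2)^{1/2}$. The second fundamental form of $M$ has the double eigenvalue $\kappa=1/(\delta\omega J)$ on vertical vectors. On horizontal vectors it equals $A=-\delta\nabla^2\omega/J$. If $c_1\delta^2\le1$, then (\ref{conc}) gives
\begin{align*}
 \kappa A=\frac{-\frac12\nabla^2P+d\omega^2}{\omega^2J^2}\ge\frac{c_1}{\omega^2J^2}\,g_M,\qquad\kappa^2\ge\frac{c_1}{\omega^2J^2}.
\end{align*}
In particular, all principal curvatures are positive. Furthermore, $\omega^2J^2=P+\frac14\delta^2|dP|^2\le C(\varepsilon_2+\delta^2)\ell^2$, and the curvature of $g$ is $O(\ell^{-2})$. By the Gauss equation,
\begin{align*}
 {\rm Ric}_{g_M}\ge\Bigl(\frac c{\varepsilon_2+\delta^2}-C\Bigr)\ell^{-2}g_M,
\end{align*}
with $c,C$ independent of $\varepsilon_2$ and $\delta$. By continuity this also holds where $q=0$. We fix $\varepsilon_2$ so that the right side is positive for all small $\delta$.

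Next consider $q\ge\varepsilon_2$. Here $\log(\omega/\ell)$ is bounded with all its $h$-derivatives. The term $\delta^2\chi\,d\omega^2$ vanishes outside $\pi^{-1}(U_{1/2})$, and it changes $\cR(g,\omega)$ by at most $C\delta^2h$. So the horizontal Ricci curvature is positive for small $\delta$, by (\ref{pos}). The vertical Ricci curvature is at least $(c\delta^{-2}-C)\ell^{-2}$, by (\ref{vert}). Thus ${\rm Ric}_{g_M}>0$ on $M$ for a small $\delta$.

It remains to prove (\ref{qi}). Given two points of $\overline\Omega$, join them by a curve in $X$ as in (c). Replace this curve by its image under $\Phi$, together with the flow lines of $Y$ issuing from the two points. The new curve lies in $\overline\Omega$. We have $|d\omega|\le C$ where $\zeta\ge\zeta_0$, and $q$ is monotone on the initial parts of the flow lines where $\zeta<\zeta_0$. Hence both the length of the curve and the total variation of $\omega$ along it are bounded by the right side of (\ref{qi}). Lift the curve to $M$ with constant $S^2$-coordinate and add an arc in a fiber. This proves (\ref{qi}), and shows that $M$ is connected.
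\end{proof}

We now show that $M$ has the two properties stated in Theorem 1.1.

Triangulate $\R^m$ by the barycentric subdivision of our cell decomposition. Then $K$ is the full subcomplex spanned by the barycenters of the cells of dimension at most $m-3$. The remaining barycenters, those of the cells of dimension $m-2$, $m-1$ and $m$, span a $2$-dimensional complex $K^*$. A point outside $K$ has a nonzero barycentric coordinate at some vertex of $K^*$. Discarding the coordinates at the vertices of $K$ and normalizing, we obtain a continuous map $\Theta:\R^m\setminus K\to K^*$ which moves each point within a closed cell. The fibers of $\Theta$ have bounded $d_0$-diameters. By (\ref{qi}), the fibers of $\Theta\circ\Pi:M\to K^*$ have bounded diameters in $M$. Thus $M$ has finite $2$-width.

For large $l$, the set $U_{1/2}$ occupies less than half of the $g_0$-volume of $\{l\le r\le l+1\}$, because $\ell\to0$. Over its complement, the volume of $M$ has density comparable to $\ell^2$ with respect to $g_0$. By (\ref{qi}), $B(p,CR)$ contains $\Pi^{-1}(\{r\le R\})$ for $R\ge1$. Since $f(r)\ge cr^{1-b}$ for $r\ge1$, we obtain for large $R$
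\begin{align*}
 \Vol\,B(p,CR)\ge c\int_{R/2}^Rf^{m-1}\ell^2\,dr\ge c\,R^{(m-1)(1-b)-3}=c\,R^{\,n-28}.
\end{align*}
This completes the proof of Theorem 1.1.

\section{Proof of Proposition $1.1$}

We use Milnor's theorem \cite{Mi}: if $M$ is complete and ${\rm Ric}\ge0$, every finitely generated subgroup of $\pi_1(M)$ has polynomial growth.

We may assume that $M$ is noncompact; let $n=\dim M$. Let $\Theta:M\to\Gamma$ be a map to a connected graph whose fibers have diameter at most $D$. The image of $\pi_1(M)$ in $\pi_1(\Gamma)$ is a free group, and it has rank at most one by Milnor's theorem. Lifting $\Theta$ to the corresponding covering of $\Gamma$ does not enlarge its fibers. So we may assume that $\Gamma$ contains at most one embedded circle, and that this circle is covered by the image of a loop in $M$.

Take $R\ge D+1$ so large that $A=\Theta(\overline{B(p,R)})$ contains this circle, if there is one. Let $x$ be a point at distance $3R$ from $p$. Then $\Theta(x)\notin A$. All paths from $\Theta(x)$ to $A$ first meet $A$ at the same point. Indeed, two different first points could be joined both in $A$ and outside $A$, giving an embedded circle not contained in $A$. Write this common point as $\Theta(z)$ with $z\in\overline{B(p,R)}$. Its fiber lies in $\overline{B(z,D)}$.

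Let $J(t,\xi)\,dt\,d\xi$ be the volume element in polar coordinates about $x$. Consider a minimal geodesic from $x$, with direction $\xi$, which reaches $B(p,R)$. Let $t_\xi$ be the first time it meets $\Theta^{-1}(A)$. Then $t_\xi\ge2R-D\ge R+1$, and the geodesic lies in $\overline{B(z,D+1)}$ during $[t_\xi-1,t_\xi]$. Its points in $B(p,R)$ have parameters $t\in[t_\xi,4R]$. For these, Bishop's comparison theorem gives
\begin{align*}
 J(t,\xi)\le4^{n-1}\int_{t_\xi-1}^{t_\xi}J(t',\xi)\,dt' .
\end{align*}
Integrating over $t$ and $\xi$, we conclude that
\begin{align*}
 \Vol\,B(p,R)\le4^nR\;\Vol\,B(z,D+1)\le C(n)(D+1)^nR .
\end{align*}
This proves Proposition 1.1.

\section{Applications and remarks}

Theorem 1.1 and Proposition 1.1 together give the following.

\begin{cor}
For an integer $k\ge1$, the following statements about complete connected manifolds with ${\rm Ric}\ge0$, of arbitrary dimension, are equivalent:
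\begin{enumerate}
\item[(i)] finite $k$-width implies $\Vol\,B(p,R)=O(R^k)$;
\item[(ii)] there is a number $d(k)$ such that finite $k$-width implies $\Vol\,B(p,R)=O(R^{d(k)})$;
\item[(iii)] $k=1$.
\end{enumerate}
\end{cor}

The map $\Pi$ of Lemma \ref{close} is a quasi-isometry from $M$ to $(\R^m,g_0)$. The latter space contains arbitrarily large, almost Euclidean cubes, so its $(m-1)$-width is infinite by Lebesgue's covering theorem. Hence we also have:

\begin{cor}
For every $m\ge50$ there is a complete $m$-manifold of positive sectional curvature and infinite $(m-1)$-width which is quasi-isometric to a complete manifold of positive Ricci curvature and finite $2$-width.
\end{cor}

The numbers $52$ and $28$ are not claimed to be optimal. The proof uses only that $0<b<1$ and $(n-3)b(1-b)>12$, and it yields growth of order at least $n-6-(n-3)b$. For instance, the order $n-19$ is obtained for $n\ge173$. We do not determine the least dimension in which finite $2$-width allows more than quadratic volume growth.

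\begin{thebibliography}{99}

\bibitem{Gr} M.~Gromov, {\it Width and related invariants of Riemannian manifolds}, Ast\'erisque {\bf 163--164} (1988), 93--109.

\bibitem{GL} M.~Gromov and H.~B.~Lawson, {\it The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111} (1980), 423--434.

\bibitem{HNW} E.~Hupp, A.~Naber and K.-H.~Wang, {\it Lower Ricci curvature and nonexistence of manifold structure}, arXiv:2308.03909.

\bibitem{Mi} J.~Milnor, {\it A note on curvature and fundamental group}, J. Differential Geom. {\bf 2} (1968), 1--7.

\bibitem{Na} P.~Nabonnand, {\it Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris S\'er. A {\bf 291} (1980), 591--593.

\bibitem{Pe} G.~Perelman, {\it Widths of nonnegatively curved spaces}, Geom. Funct. Anal. {\bf 5} (1995), 445--463.

\bibitem{RT} P.~Reiser and F.~Tripaldi, {\it Surgery and positive Bakry--\'Emery Ricci curvature}, preprint, 2024.

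\bibitem{ScY} R.~Schoen and S.-T.~Yau, {\it On the structure of manifolds with positive scalar curvature}, Manuscripta Math. {\bf 28} (1979), 159--183.

\bibitem{SY} J.-P.~Sha and D.~Yang, {\it Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. {\bf 33} (1991), 127--137.

\bibitem{Zho} S.~Zhou, {\it Examples of Ricci limit spaces with infinite holes}, arXiv:2404.00619.

\bibitem{Zhu} X.~Zhu, {\it Urysohn width and volume growth of manifolds with nonnegative Ricci curvature}, arXiv:2612.21498.

\end{thebibliography}

\end{document}
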